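\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{\bf Global Stability of Decreasing Boundary Layers for the Inflow
Problem of the One-dimensional Compressible Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the inflow problem for the one-dimensional isentropic Navier--Stokes
equations with adiabatic exponent $\gamma\ge1$. Fan, Liu, Wang and Zhao proved
that a decreasing (compressive) boundary layer is stable when both its strength
and the $L^2$ norm of the perturbation are small. We show that it attracts
\emph{every} $H^1$ perturbation with positive density, provided that
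\[
\frac{\gamma-1}{\gamma}\,\frac{\rho_+}{\rho_-}+\frac{(u_--u_+)^2}{c_+^2}<1,
\]
where $c_+$ is the sound speed at the far field. This condition does not involve
the initial data. For an isothermal gas it holds for all layers with subsonic
inflow, whatever their strength. The conclusion extends to the superposition of
such a layer with a rarefaction wave of any strength. In the proof each level of
the comparison profile moves according to its own explicit ordinary differential
equation, which leads to an exact dissipation identity.

\bigbreak
\noindent{\bf Keywords}: Compressible Navier--Stokes equations; Inflow problem;
Compressive boundary layer; Rarefaction wave; Global stability.
\end{abstract}

\tableofcontents

\section{Introduction}

A viscous isentropic gas which enters the half line $\R_+=(0,\infty)$ through
$x=0$ is governed by
\begin{equation}\label{NS}
\begin{cases}
\rho_t+(\rho u)_x=0, & x>0,\ t>0,\\
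(\rho u)_t+(\rho u^2+p)_x=\mu u_{xx}, & x>0,\ t>0,\\
(v,u)(t,0)=(v_-,u_-), & u_->0,\\
(v,u)(0,x)=(v_0,u_0)(x)\to(v_+,u_+) & \text{as } x\to\infty .
\end{cases}
\end{equation}
Here $v=1/\rho$ is the specific volume, $u$ is the velocity,
$p=p(v)=v^{-\gamma}$ with $\gamma\ge1$, and $\mu$, $v_\pm$ are positive
constants. The only requirement on the initial data in this paper is
\begin{equation}\label{data}
(v_0-v_+,u_0-u_+)\in H^1(\R_+),\qquad \inf v_0>0,\qquad (v_0,u_0)(0)=(v_-,u_-).
\end{equation}

Let $c(v)=v\sqrt{-p'(v)}$ be the sound speed and $m=u_-/v_-$ the incoming mass
flux. The subsonic and supersonic regions are $\Omega_{sub}=\{0<u<c(v)\}$ and
$\Omega_{super}=\{u>c(v)\}$. Stationary solutions of \eqref{NS}, called boundary
layer solutions, take their values on the line $u=mv$. If $v_*$ denotes the
sonic point of this line, its relevant parts are
\[
BL_-(v_-,u_-)=\{u=mv,\ 0<v<v_-\},\qquad BL_+(v_-,u_-)=\{u=mv,\ v_-<v\le v_*\}.
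\]
They correspond to decreasing and to increasing layers, respectively.

The expected large time behaviors of \eqref{NS} were classified by Matsumura
\cite{M}. The results closest to ours are the following.
\begin{itemize}
\item For small perturbations, Matsumura and Nishihara \cite{MN} proved the
stability of increasing layers of any strength and of weak decreasing layers,
and treated superpositions with rarefaction waves. See Shi \cite{Shi} for
supersonic rarefaction waves and Han, Kang, Kim, Kim and Oh \cite{HKKKO} for
patterns containing a shock. Costanzino, Humpherys, Nguyen and Zumbrun
\cite{CHNZ} obtained the spectral stability of decreasing layers, analytically
in the large-amplitude limit and numerically for $1\le\gamma\le3$. By Nguyen and
Zumbrun \cite{NZ}, this implies stability under small perturbations.

\item Fan, Liu, Wang and Zhao \cite{FLWZ} allowed the initial density to have
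large oscillation. For a decreasing layer of strength $\delta=|u_+-u_-|$, their
Theorem~2 requires $\delta$ to be small and the perturbation to be
$O(\delta^\alpha)$ in $L^2$ for some $\alpha>0$. Their Theorem~1, on increasing
layers, also requires a small $L^2$ norm. Their Theorem~3, on supersonic
rarefaction waves, requires $u_-$ to be large.

\item The counterpart of a decreasing layer on the whole line is a viscous
shock. For constant viscosity, Zhang and Zhao \cite{ZZ} treated large data when
the shock is weak relative to the data, and Wu and Yuan \cite{WY} treated any
strength when the energy is small. For viscosities proportional to
$v^{-\alpha}$, $0<\alpha\le\gamma$, Mei and Yuan \cite{MY} removed both
restrictions.
\end{itemize}

As far as we know, no decreasing inflow layer, however weak, has been shown to
attract all data \eqref{data}. We prove that it does so whenever
\begin{equation}\label{C}
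\frac{\gamma-1}{\gamma}\,\frac{v_-}{v_+}+\frac{(u_--u_+)^2}{c(v_+)^2}<1 .
\end{equation}
For $\gamma=1$ and subsonic inflow this covers the whole of $BL_-(v_-,u_-)$. For
$\gamma>1$ it gives an explicit range of strengths of order one. We do not
settle the case of stronger layers with $\gamma>1$.

Section 2 contains the statements and describes the method. Section 3 deals with
boundary layers, and Section 4 with patterns containing a rarefaction wave.

\medskip
\noindent\emph{Notations.} We write $\|\cdot\|$ for the norm of $L^2(\R_+)$, and
integrals without limits are taken over $\R_+$. The material derivative is
$D=\partial_t+u\partial_x$. The letter $C$ denotes positive constants which may
depend on $\gamma$, $\mu$, the end states and the initial data, but not on time.
The relative energy with respect to a state $(\hat v,\hat u)$ is
\[
\eta(v,u|\hat v,\hat u)=\tfrac12(u-\hat u)^2+\Phi(v,\hat v),\qquad
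\Phi(v,\hat v)=p(\hat v)(v-\hat v)-\int_{\hat v}^vp(s)\dd s .
\]

\section{Preliminaries and Main Results}

\subsection{Boundary Layer Solution}

The boundary layer solution $(V,U)(x)$ with far field $(v_+,u_+)$ solves
\begin{equation}\label{BL}
U=mV,\qquad \mu U_x=m^2(V-v_+)+p(V)-p(v_+),\qquad V(0)=v_-,\quad V(\infty)=v_+ .
\end{equation}
The right-hand side of the differential equation is strictly convex in $V$ and
vanishes at $v_+$. This gives the following facts.

\begin{Lemma}[cf.\ \cite{MN}]
If $(v_+,u_+)\in BL_-(v_-,u_-)$, then \eqref{BL} has a solution if and only if
\begin{equation}\label{exist}
p(v_+)-p(v_-)>m^2(v_--v_+).
\end{equation}
This is always true when $(v_-,u_-)\in\Omega_{sub}$. The solution is unique, and
it decreases to its limit exponentially fast.

If $(v_-,u_-)\in\Omega_{sub}$ and $(v_+,u_+)\in BL_+(v_-,u_-)$, then \eqref{BL}
has a unique solution. It is increasing, and $|V-v_+|\le C/(1+x)$.
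\end{Lemma}

By a solution of \eqref{NS} on $[0,T]$ we mean one with
\[
(v-v_+,u-u_+)\in C([0,T];H^1),\qquad u_x\in L^2(0,T;H^1),\qquad \inf v>0 .
\]
This class is unchanged on passing to the mass coordinate
$\xi=\int_0^x\rho\dd x'$. The local theory is formulated in that coordinate in
\cite{MN} and \cite[Lemmas 2.2 and 2.5]{FLWZ}. It does not depend on the
position of the end states in the phase plane.

\begin{Lemma}[\cite{MN}]\label{local}
Under \eqref{data}, problem \eqref{NS} has a unique solution on some interval
$[0,t_0]$, and $u_-v_x(t,0)=v_-u_x(t,0)$. The time $t_0>0$ depends on the initial
data only through a positive lower bound for $v_0$ and an upper bound for
$\|(v_0-v_+,u_0-u_+)\|_{H^1}$.
\end{Lemma}

Our main result reads as follows.

\begin{Theorem}\label{T1}
Let $\gamma\ge1$, and let $(v_+,u_+)\in BL_-(v_-,u_-)$ satisfy \eqref{C}. Assume
that $(v_-,u_-)\in\Omega_{sub}$ or, more generally, that \eqref{exist} holds.
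Then for all initial data \eqref{data}, problem \eqref{NS} has a unique global
solution. It satisfies
\begin{equation}\label{bounds}
C^{-1}\le v(t,x)\le C,\qquad \|(v-V,u-U)(t)\|_{H^1}\le C\qquad(t,x\ge0),
\end{equation}
and
\begin{equation}\label{conv}
\lim_{t\to\infty}\ \sup_{x\ge0}|(v,u)(t,x)-(V,U)(x)|=0 .
\end{equation}
\end{Theorem}

\begin{Remark}
In terms of the density ratio $\chi=v_-/v_+>1$ and the inflow Mach number
$M=u_-/c(v_-)$, condition \eqref{C} is
\[
\frac{\gamma-1}{\gamma}\chi+M^2(\chi-1)^2\chi^{-\gamma-1}<1 .
\]
For every $M\le1$ it holds in each of the following cases:
\begin{itemize}
\item $\gamma=1$ and $\chi$ is arbitrary;
\item $\chi$ is arbitrary and $\gamma-1$ is small in terms of $\chi$;
\item $\gamma=7/5$ and $\chi\le5/2$, or $\gamma=5/3$ and $\chi\le2$;
\item $\gamma$ is arbitrary and $\chi\le1+1/\gamma$, in particular if
$p(v_+)\le2p(v_-)$.
\end{itemize}
By \eqref{bounds} and \eqref{conv}, the mass coordinate is comparable to $x$ and
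converges locally uniformly to that of the layer. So the conclusion also holds
in the Lagrangian form used in \cite{FLWZ}, and Theorem~\ref{T1} contains
\cite[Theorem 2]{FLWZ}.
\end{Remark}

For increasing layers the basic energy estimate is already known, and the second
half of our argument applies to them as well. We record this for completeness.

\begin{Theorem}\label{T2}
The conclusion of Theorem~\ref{T1} holds for all data \eqref{data} if
$(v_-,u_-)\in\Omega_{sub}$ and $(v_+,u_+)\in BL_+(v_-,u_-)$.
\end{Theorem}

Thus, for an isothermal gas, every boundary layer with subsonic inflow attracts
all data \eqref{data}.

\subsection{Rarefaction Wave}

The characteristic speeds of the Euler equations are $\lambda_i=u+(-1)^ic(v)$,
$i=1,2$. The rarefaction curves issuing from a state $(v_m,u_m)$ are
\[
R_i(v_m,u_m)=\Big\{u=u_m-(-1)^i\int_{v_m}^v\frac{c(s)}{s}\dd s,\quad u>u_m\Big\}.
\]
Along them $\mathrm d\lambda_i/\mathrm du=(\gamma+1)/2$. For
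$(v_+,u_+)\in R_i(v_m,u_m)$, let $(v^r,u^r)(x/t)$ be the centered rarefaction
wave from $(v_m,u_m)$ to $(v_+,u_+)$.

As usual, we smooth this wave by means of Burgers' equation. Fix $x_0\ge0$. Let
$w_0$ be smooth and nondecreasing, equal to $\lambda_i(v_m,u_m)$ for $x\le x_0$
and to $\lambda_i(v_+,u_+)$ for $x\ge x_0+1$, and such that $w_0'$ first
increases and then decreases. Solve $w_t+ww_x=0$ with $w(0,\cdot)=w_0$, and let
$(\tilde v,\tilde u)(t,x)$ be the point of the closed rarefaction curve at which
$\lambda_i=w(t,x)$.

\begin{Lemma}\label{smooth}
The pair $(\tilde v,\tilde u)$ is a smooth solution of the Euler equations, and
it equals $(v_m,u_m)$ for $x\le x_0+\lambda_i(v_m,u_m)t$. Moreover,
\[
|(\tilde v_x,\tilde v_t,\tilde u_t)|\le C\tilde u_x,\qquad
\|\tilde u_x\|_{L^1}\le C,\qquad
\|\tilde u_x\|_{L^\infty}+\|\tilde u_{xx}\|_{L^1}\le\frac{C}{1+t},
\]
and $(\tilde v,\tilde u)(t,x)-(v^r,u^r)(x/t)\to0$ uniformly in $x$ as
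$t\to\infty$.
\end{Lemma}

\begin{proof}
The pair is a simple wave, and $\tilde u$ is an increasing affine function of
$w$. Along characteristics $w_x=w_0'/(1+tw_0')$. Hence $w_x(t,\cdot)$ first
increases and then decreases, and $\|w_{xx}\|_{L^1}\le2\max w_x\le C/(1+t)$.
Finally, $w$ lies between the centered waves issuing from $x_0$ and from $x_0+1$.
\end{proof}

\begin{Theorem}\label{T3}
Assume one of the following.
\begin{itemize}
\item[(a)] The hypotheses of Theorem~\ref{T1} hold with a state $(v_m,u_m)$ in
place of $(v_+,u_+)$, $(V,U)$ is the layer from $(v_-,u_-)$ to $(v_m,u_m)$, and
$(v_+,u_+)\in R_2(v_m,u_m)$.
\item[(b)] $(V,U)\equiv(v_m,u_m)=(v_-,u_-)\in\Omega_{super}$, and
$(v_+,u_+)\in R_i(v_-,u_-)$ with $i=1$ or $2$.
\end{itemize}
Then for all data \eqref{data}, problem \eqref{NS} has a unique global solution.
It satisfies $C^{-1}\le v\le C$ and
\[
\lim_{t\to\infty}\ \sup_{x\ge0}
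\big|(v,u)(t,x)-(V,U)(x)-(v^r,u^r)(x/t)+(v_m,u_m)\big|=0 .
\]
\end{Theorem}

The strength of the rarefaction wave is not restricted.

\subsection{Main Difficulties and Ideas}

Two obstacles are specific to decreasing layers.
\begin{itemize}
\item Since $U_x<0$, the energy relative to $(V,U)$ is produced at the rate
$|U_x|\big(p(v)-p(V)-p'(V)(v-V)\big)$, up to a positive factor. In \cite{FLWZ}
this term is absorbed by taking $\delta$ small in terms of the bounds for $v$.
The admissible strength then depends on the data.
\item For shocks, this term can be handled with a weight and a shift in the
effective velocity formulation, as in Kang and Vasseur \cite{KV}. A layer,
however, cannot be translated. Moreover the effective velocity $u-\mu v_x$ is
not prescribed at $x=0$, so its energy has an incoming flux of the wrong sign.
\end{itemize}

We keep the top level of the comparison profile at the boundary and let the other
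levels move separately, at a logarithmic cost for changing their spacing.
Functionals of this kind occur in the work of Derrida, Lebowitz and Speer
\cite{DLS} on the exclusion process and of Bertini, De Sole, Gabrielli,
Jona-Lasinio and Landim \cite{BDGJL} on Burgers' equation. For the
Navier--Stokes equations the idea is due to Mei and Yuan \cite{MY}. They minimize
over the positions of the pressure levels of a shock, using the effective
velocity and the reciprocal pressure as a weight.

Our functional is built on the physical velocity, so that its boundary flux
vanishes. The weight of the level $b$ is $k/(k-b)$, with a pole $k$ just above
the boundary value. There is no minimization: the levels follow the explicit
equation \eqref{ode}. The viscous terms then form a perfect square
(Lemma~\ref{identity}), and the remaining terms have the right sign at every
state $(v,u)$ under \eqref{C} (Lemma~\ref{sign}).

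The bounds for $v$ are then deduced from the energy alone. For this we use the
integrated momentum equation, as in Kazhikhov and Shelukhin \cite{KS}, and a
last-time argument of Zlotnik's type \cite{Z}. The boundary value of $u_x$, which
is the main difficulty in \cite{FLWZ}, is needed only after $v$ has been bounded.

\section{Stability of the Boundary Layer Solution}

We replace $(t,x,u,p)$ by $(m^2t/\mu,\ mx/\mu,\ u/m,\ p/m^2)$. This leaves
\eqref{C} unchanged. From now on, therefore,
\[
\mu=m=1,\qquad u_-=v_-,\qquad p(v)=Kv^{-\gamma}\quad(K>0),
\]
and the equations read
\begin{equation}\label{eq}
Dv=vu_x,\qquad \rho Du=(u_x-p(v))_x .
\end{equation}
In this section $u_+=v_+$, $U=V$ and $V_x=-Z(V)$, where
\[
Z(s)=p(v_+)-p(s)+v_+-s .
\]
Throughout, $(v,u)$ is a solution on $[0,T]$, and the constants $C$ do not
depend on $T$.

\subsection{The Basic Energy Estimate}

Assume the hypotheses of Theorem~\ref{T1}. The function $Z$ is concave,
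$Z(v_+)=0$, and $Z(v_-)>0$ by \eqref{exist}. Hence
\begin{equation}\label{Z}
Z(s)\ge C^{-1}(s-v_+)\qquad(v_+\le s\le v_-).
\end{equation}
By \eqref{C} we can fix $k>v_-$ such that
\begin{equation}\label{k}
\frac{\gamma-1}{\gamma}\,\frac kb+\frac{(k-b)^2}{c(b)^2}<1
\end{equation}
for $b=v_+$. In particular $v_+>\frac{\gamma-1}{\gamma}k$. The function
$(k-b)^2b^{\gamma-1}$ decreases for $\frac{\gamma-1}{\gamma+1}k<b<k$, so
\eqref{k} holds for all $b\in[v_+,v_-]$.

For such $b$ and for $u\in\R$ we set
\begin{equation}\label{def}
\begin{gathered}
a=\frac{k}{k-b},\qquad \theta=\frac{k-u}{k-b},\qquad W=a(u-b)=k(1-\theta),\\
Y=Y(b,u)=W-\frac{W^2}{2k}=\frac k2(1-\theta^2).
\end{gathered}
\end{equation}
Then $1\le a\le C$, $a'=a^2/k$, and
\begin{equation}\label{der}
W_u=a,\quad W_b=-a\theta,\quad Y_u=a\theta,\quad Y_b=-a\theta^2,\quad
\partial_b\big(\tfrac12a(u-b)^2\big)=-Y .
\end{equation}
The position $X(t,s)$ of the level $s\in[v_+,v_-]$ is defined by
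\begin{equation}\label{ode}
X_t=Y\big(s,u(t,X)\big),\qquad X(0,s)=v_--s .
\end{equation}

\begin{Lemma}\label{levels}
Problem \eqref{ode} has a unique solution on $[0,T]$. It is of class $C^1$ in
$s$, and
\[
X(t,v_-)=0,\qquad X_s<0,\qquad X(t,v_+)\le v_--v_++kt/2 .
\]
Define $b(t,X(t,s))=s$, and $b(t,x)=v_+$ for $x\ge X(t,v_+)$. Then $b$ is
Lipschitz on $[0,T]\times[0,\infty)$ and nonincreasing in $x$, and
\begin{equation}\label{transport}
b_t+Y(b,u)\,b_x=0\quad\text{a.e.},\qquad b(t,0)=v_- .
\end{equation}
\end{Lemma}

\begin{proof}
Extend $u-u_-$ to $x<0$ as an odd function. Then $u$ is bounded and continuous,
and $u_x\in L^2(0,T;C_b(\R))$. So \eqref{ode} has a unique solution, which is
$C^1$ in $s$. Since $Y(v_-,u_-)=0$, we have $X(t,v_-)=0$. The upper bound for $X$
follows from $Y\le k/2$. By \eqref{der},
\begin{equation}\label{Xs}
\partial_tX_s=a\theta u_xX_s-a\theta^2,\qquad X_s(0,s)=-1 .
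\end{equation}
The source term is bounded and nonpositive. Hence $-X_s$ lies between two
positive constants, which may depend on $T$ and on the solution. In particular
$X\ge0$, and the assertions about $b$ follow.
\end{proof}

In what follows the quantities \eqref{def} are evaluated at $(b,u)(t,x)$. We
write $\eta=\eta(v,u|b,b)$, $\Phi=\Phi(v,b)$ and $N=-p'(b)$, and define
\begin{equation}\label{E}
\mathcal E(t)=\int\big(\rho a\eta+Z(b)\big)\dd x-\int_{v_+}^{v_-}\ln|X_s(t,s)|\dd s .
\end{equation}

\begin{Lemma}\label{identity}
The function $\mathcal E$ is absolutely continuous, and
\begin{equation}\label{dE}
\mathcal E'(t)+\int\frac{W_x^2}{a}\dd x+\int|b_x|\,B\dd x=0,
\end{equation}
where, with $\beta=u-Y$,
\begin{equation}\label{B}
B=Y(1-\rho\beta)+\rho\beta\big(a'\Phi-aN(v-b)\big)
-a\theta\big(p(v)-p(b)\big)+N(W-Y).
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{transport}, $Db=\beta b_x$. The chain rule, \eqref{eq} and \eqref{der}
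give
\[
\rho D(a\eta)=W(u_x-p(v))_x-a\big(p(v)-p(b)\big)u_x
+\rho\beta\big(-Y+a'\Phi-aN(v-b)\big)b_x .
\]
Since $W_x=a(u_x-\theta b_x)$, the first term on the right equals
\[
\big[W(u_x-p(v)+p(b))\big]_x-W_xu_x
+a(u_x-\theta b_x)\big(p(v)-p(b)\big)+NWb_x .
\]
Also $Z(b)_t=-(N-1)Yb_x$. Adding these relations, we obtain
\begin{equation}\label{loc}
\big(\rho a\eta+Z(b)\big)_t+\big[\rho ua\eta+W(p(v)-p(b)-u_x)\big]_x
=-W_xu_x+b_xB .
\end{equation}
The flux vanishes at $x=0$, because $v=u=b$ there.

By \eqref{Xs}, $\partial_t\ln|X_s|=a\theta(u_x-\theta b_x)=\theta W_x$ at
$x=X(t,s)$. The substitution $s=b(t,x)$ therefore yields
\[
-\frac{\mathrm d}{\mathrm dt}\int_{v_+}^{v_-}\ln|X_s|\dd s=\int\theta W_xb_x\dd x .
\]
We add this to the integral of \eqref{loc}. Since
$-W_x(u_x-\theta b_x)=-W_x^2/a$ and $b_x\le0$, the result is \eqref{dE}.
\end{proof}

The next lemma is the heart of the proof.

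\begin{Lemma}\label{sign}
If $0<b<k$ satisfies \eqref{k}, then $B\ge0$ for all $v>0$ and $u\in\R$.
\end{Lemma}

\begin{proof}
\emph{Step 1. A formula for $B$.} Put
\begin{gather*}
\kappa=a-1=\frac{b}{k-b},\qquad S=\frac{1+\theta^2}{2},\qquad
Q=\frac{(1-\theta)^2}{2},\\
r=\frac vb,\qquad \Lambda(r)=\int_1^r\tau^{-\gamma}\dd\tau,\qquad
\tilde\Phi(r)=r-1-\Lambda(r).
\end{gather*}
We have $ab=k\kappa$, $a'b=a\kappa$, $p(b)=Nb/\gamma$ and $S=\theta+Q$.
Consequently
\begin{gather*}
\Phi=\frac{Nb^2}{\gamma}\tilde\Phi,\qquad v-b=b(\tilde\Phi+\Lambda),\qquad
r\big(p(v)-p(b)\big)=-Nb\Big(\frac{\tilde\Phi}{\gamma}+\Lambda\Big),\\
Y=-k(S-1),\qquad W-Y=kQ,\qquad \beta=b\theta+kQ=b\Big(S+\frac Q\kappa\Big).
\end{gather*}
Substitution in \eqref{B} gives
\begin{align*}
\frac{rB}{k}={}&(S-1)\Big(S+\frac Q\kappa-r\Big)
+N(\kappa\theta+aQ)\Big(\frac\kappa\gamma\tilde\Phi-\tilde\Phi-\Lambda\Big)\\
&+N\kappa\theta\Big(\frac{\tilde\Phi}{\gamma}+\Lambda\Big)+NQ(1+\tilde\Phi+\Lambda).
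\end{align*}
Collecting the terms in $\theta$ and in $Q$, we find
\begin{equation}\label{Bform}
\frac{rB}{k}=\omega S\tilde\Phi+NQ(1-\kappa\Lambda)
+(S-1)\Big(S+\frac Q\kappa-r\Big),
\end{equation}
where
\[
\omega=\frac{N\kappa(a-\gamma)}{\gamma}
=\frac{c(b)^2}{(k-b)^2}\Big(1-\frac{\gamma-1}{\gamma}\,\frac kb\Big).
\]
Condition \eqref{k} says precisely that $\omega>1$. In particular $a>\gamma$.

\emph{Step 2. Reduction to two cases.} For fixed $r$ and $S$, the right-hand side
of \eqref{Bform} is affine in $Q$, and $0\le Q\le2S$. So it suffices to show that
it is nonnegative for $Q=0$ and for $Q=2S$, for all $r,S>0$. Let
\[
r_1=1+\frac2\kappa=\frac{a+1}{a-1},\qquad r_2=\frac{a+\gamma}{a-\gamma},
\]
so that $2N/\omega=(r_2-1)/\kappa$. In both cases the right-hand side of
\eqref{Bform} has the form $\omega S\Gamma+(S-1)(r_*S-r)$, with
\[
\begin{array}{lll}
r_*=1,&\Gamma=\tilde\Phi(r)&\text{if }Q=0,\\[1mm]
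r_*=r_1,&\Gamma=r-1-r_2\Lambda(r)+(r_2-1)/\kappa\quad&\text{if }Q=2S .
\end{array}
\]
We claim that in both cases
\begin{equation}\label{claim}
\Gamma\ge(\sqrt r-\sqrt{r_*})^2 .
\end{equation}
Since $\omega>1$, the lemma then follows from the identity
\[
S(\sqrt r-\sqrt{r_*})^2+(S-1)(r_*S-r)=(\sqrt{r_*}\,S-\sqrt r)^2 .
\]

\emph{Step 3. Proof of \eqref{claim}.} For every $r>0$ we have
$\Lambda(r)\le\int_1^r\tau^{-1/2}\dd\tau=2(\sqrt r-1)$. Hence
$\tilde\Phi(r)\ge(\sqrt r-1)^2$, which is the first case. In the second case,
\begin{equation}\label{Gamma}
\Gamma=r_1\tilde\Phi(r/r_1)+d\,r^{1-\gamma},\qquad
d=\begin{cases}\dfrac{r_2-r_1^\gamma}{\gamma-1},&\gamma>1,\\[3mm]
\frac12(r_1^2-1)-r_1\ln r_1,&\gamma=1 .\end{cases}
\end{equation}
For $\gamma>1$ this follows from $\Lambda=(1-r^{1-\gamma})/(\gamma-1)$ and
\[
r_1-1+\frac{r_2-1}{\kappa}=\frac{2a}{\kappa(a-\gamma)}=\frac{r_2-r_1}{\gamma-1}.
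\]
For $\gamma=1$ it follows from $\Lambda=\ln r$, $r_2=r_1$ and
$1/\kappa=(r_1-1)/2$.

In either case $d\ge0$. Indeed, for $\gamma>1$ the convexity of
$\operatorname{artanh}$ on $[0,1)$ gives
\[
\ln r_2=2\operatorname{artanh}(\gamma/a)\ge2\gamma\operatorname{artanh}(1/a)
=\gamma\ln r_1,
\]
while for $\gamma=1$ we have $d=r_1\big(\sinh(\ln r_1)-\ln r_1\big)$ with
$r_1>1$. Thus \eqref{Gamma} and the first case yield
$\Gamma\ge r_1(\sqrt{r/r_1}-1)^2$, which is \eqref{claim}.
\end{proof}

\begin{Remark}
By \eqref{Bform}, $B/k\to1+(\omega-1)S$ as $r\to\infty$. If $\omega<1$, this
limit is negative for large $|u|$. So Lemma~\ref{sign} fails when the inequality
\eqref{k} is reversed. This is a limitation of the functional \eqref{E}; it does
not show that stronger layers are unstable.
\end{Remark}

\begin{Lemma}\label{basic}
For $0\le t\le T$,
\begin{equation}\label{basicest}
\int\rho\eta\dd x+\int(b-v_+)\dd x+\int_0^t\|W_x\|^2\dd\tau\le C .
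\end{equation}
Moreover $0\le b-v_+\le C/(1+x)$.
\end{Lemma}

\begin{proof}
We have $\int Z(b)\dd x=\int_{v_+}^{v_-}Z(s)|X_s|\dd s$ and
$\frac12Z|X_s|-\ln|X_s|\ge1+\ln(Z/2)$. By \eqref{Z}, $\ln Z$ is integrable on
$(v_+,v_-)$. Therefore
\begin{equation}\label{coercive}
\mathcal E(t)\ge\int\rho\eta\dd x+\frac12\int Z(b)\dd x-C .
\end{equation}
Since $\mathcal E(0)$ is finite by \eqref{data}, \eqref{basicest} follows from
Lemmas~\ref{identity} and~\ref{sign} and from \eqref{Z}. The pointwise bound
holds because $b$ is bounded and monotone in $x$.
\end{proof}

\subsection{Bounds for the Density and the Derivatives}

The two lemmas of this subsection do not depend on the wave pattern.

\begin{Lemma}\label{density}
Let $(\hat v,\hat u)(t,x)$ take its values in a fixed compact subset of
$\R_+\times\R$. If $\int\rho\,\eta(v,u|\hat v,\hat u)\dd x\le C$ on $[0,T]$, then
$C^{-1}\le v\le C$.
\end{Lemma}

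\begin{proof}
Label the particles by $y=\int_0^x\rho\dd x'-t\ge-t$. In the variables $(t,y)$,
\[
v_t=u_y,\qquad u_t=\big((\ln v)_t-p(v)\big)_y .
\]
The particle $y$ is present for $t\ge t_y:=\max\{0,-y\}$. At the time $t_y$ its
volume is $v_-$ or a value of $v_0$, so $|\ln v(t_y,y)|\le C$. Since
$|u|+|\ln v|\le C\big(1+\eta(v,u|\hat v,\hat u)\big)$ and
$\mathrm dy=\rho\dd x$,
\begin{equation}\label{unit}
\int_y^{y+1}\big(|u|+|\ln v|\big)(t,y')\dd y'\le C\qquad(t_y\le t\le T).
\end{equation}
Fix $y'\in[y,y+1]$, and for $t\ge t_y$ put
\[
h(t)=\ln v(t,y')-\ln v(t,y),\qquad A(t)=\int_y^{y'}u(t,z)\dd z .
\]
Then $|A|\le C$, and the momentum equation gives
\[
(h-A)'=p(v(t,y'))-p(v(t,y)).
\]
The right-hand side has the sign opposite to that of $h$.

Suppose that $h(t)>0$. Let $\tau$ be the last zero of $h$ in $[t_y,t]$, or
$\tau=t_y$ if there is none. Then $h-A$ decreases on $[\tau,t]$, so
$h(t)\le|h(t_y)|+2\sup|A|$. The case $h(t)<0$ is symmetric. Thus
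\[
|\ln v(t,y)|\le|\ln v(t,y')|+|\ln v(t_y,y')|+C .
\]
We integrate in $y'$ over $[y,y+1]$ and use \eqref{unit}.
\end{proof}

\begin{Lemma}\label{H1}
Let $(\bar v,\bar u)(t,x)$ be smooth, take its values in a fixed compact subset
of $\R_+\times\R$, and equal $(v_-,u_-)$ at $x=0$. Suppose that its first
derivatives are bounded in $L^2\cap L^\infty(\R_+)$, uniformly in $t$. If
$C^{-1}\le v\le C$ and $\|(v-\bar v,u-\bar u)\|\le C$ on $[0,T]$, then
\begin{equation}\label{H1est}
\|(v_x,u_x)(t)\|^2+\int_{\max\{0,t-1\}}^t\|(v_t,u_t,u_{xx})\|^2\dd\tau\le C
\qquad(0\le t\le T).
\end{equation}
\end{Lemma}

\begin{proof}
Put $\psi=u-\bar u$, $\bar p=p(\bar v)$, $q=p(v)-\bar p$ and $g=u_x-q$. Then
\begin{equation}\label{geq}
\rho Du=g_x-\bar p_x,\qquad Dq=-\gamma p(v)u_x-D\bar p,\qquad
\psi(t,0)=q(t,0)=0 .
\end{equation}
By hypothesis $\|(q,D\bar u,D\bar p)\|+\|q\|_{L^\infty}\le C$. It follows that
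$\|u_x\|+\|u\|_{L^\infty}^2\le C(1+\|g\|)$.

Multiply the first equation in \eqref{geq} by $\psi$ and use
$\psi_x=g+q-\bar u_x$. This gives
\[
\frac{\mathrm d}{\mathrm dt}\int\rho\psi^2\dd x
=-2\int\psi_xg\dd x-2\int\psi(\bar p_x+\rho D\bar u)\dd x\le-\|g\|^2+C .
\]
So the integral of $G=1+\|g\|^2$ over any time interval of length at most one is
bounded by $C$.

Since $u(t,0)$ is constant,
$\frac12\frac{\mathrm d}{\mathrm dt}\|g\|^2=-\int(g_xu_t+gq_t)\dd x$. We insert
\eqref{geq} and integrate $guq_x$ by parts, which produces no boundary term:
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|g\|^2+\int vg_x^2\dd x
=\int g_x(v\bar p_x+ug)\dd x+\int g\big((\gamma p(v)-q)u_x+D\bar p\big)\dd x .
\]
Hence $G'+C^{-1}\|g_x\|^2\le CG^2$. By Gronwall's inequality, $G(t)\le CG(\tau)$
whenever $0\le t-\tau\le1$. We take $\tau=0$ if $t\le1$, and average over $\tau$
otherwise. This yields $G\le C$. It then follows that the integral of
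$\|g_x\|^2$ over any interval of length at most one is bounded by $C$.

Finally, \eqref{eq} implies
\[
Dv_x+\gamma p(v)v_x=v(g_x-\bar p_x),
\]
and $v_x(t,0)=u_x(t,0)=g(t,0)$ by Lemma~\ref{local}. Multiplying by $2\rho v_x$,
we obtain
\[
\frac{\mathrm d}{\mathrm dt}\int\rho v_x^2\dd x+C^{-1}\int\rho v_x^2\dd x
\le g(t,0)^2+C(1+\|g_x\|^2)\le C(1+\|g_x\|^2).
\]
Thus $\|v_x\|\le C$. The remaining bounds follow from $u_{xx}=g_x+q_x$ and
\eqref{eq}.
\end{proof}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}

\noindent\textbf{Proof of Theorem~\ref{T1}.}
Lemmas~\ref{basic} and~\ref{density} give $C^{-1}\le v\le C$. Hence
$\|(v-b,u-b)\|\le C$. Since $\|b-V\|\le C$, Lemma~\ref{H1} applies with
$(\bar v,\bar u)=(V,U)$. This proves \eqref{bounds} on $[0,T]$, and by
Lemma~\ref{local} the solution is global.

By \eqref{bounds} and \eqref{H1est}, $(v,u)$ is bounded and uniformly continuous
on $[0,\infty)^2$. Let $t_n\to\infty$ and $x_n\ge0$. To prove \eqref{conv}, it
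suffices to show that $(v-V,u-U)(t_n,x_n)\to0$ along a subsequence. We may assume
that one of the following two cases occurs.

\emph{Case 1: $x_n$ is bounded.} Along a subsequence, $(v,u)(t_n+t,x)$ converges
locally uniformly on $\R\times[0,\infty)$ to a solution $(v^*,u^*)$ of
\eqref{eq}. The limit has the boundary values $(v_-,u_-)$ and inherits the bounds
\eqref{bounds} and \eqref{H1est}.

Fix $L>0$. Since $W(t,0)=0$, \eqref{basicest} gives
\begin{equation}\label{Wzero}
\int_{t_n-L}^{t_n+L}\sup_{0\le x\le L}W^2\dd t
\le L\int_{t_n-L}^{\infty}\|W_x\|^2\dd t\to0 .
\end{equation}
Hence $b(t_n+t,x)\to u^*$ in $L^2_{loc}$, and in particular $u^*\ge v_+>0$. Now
$|Y|\le C|W|$ because $W$ is bounded, and $\int|b_x|\dd x=v_--v_+$. So
\eqref{transport} and \eqref{Wzero} show that $b_t(t_n+t,x)\to0$ in $L^1_{loc}$.
Therefore $u^*$ does not depend on $t$.

By the continuity equation, the mass flux $j=u^*/v^*$ now satisfies
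$j_t+u^*(x)j_x=0$, and $j(t,0)=1$ for all $t\in\R$. Every backward characteristic
reaches $x=0$. Thus $j\equiv1$, that is, $v^*=u^*$.

The momentum equation then says that $u^*+p(u^*)-u^*_x$ is constant. Since
$u^*-v_+\in H^1$, the constant is $v_++p(v_+)$. So $u^*_x=-Z(u^*)$ and
$u^*(0)=u_-$, which means that $(v^*,u^*)=(V,U)$.

\emph{Case 2: $x_n\to\infty$.} Along a subsequence, $(v,u)(t_n+t,x_n+x)$
converges locally uniformly on $\R^2$ to a solution $(v^*,u^*)$ of \eqref{eq},
with $(v^*-v_+,u^*-u_+)(t)\in L^2(\R)$ for each $t$. By Lemma~\ref{basic} the
translates of $b$ converge locally uniformly to $v_+$. So those of $W$ converge
to $a(v_+)(u^*-u_+)$, and \eqref{basicest} gives $u^*_x=0$. Hence
$u^*\equiv u_+$. The momentum equation then gives $p(v^*)_x=0$, and so
$v^*\equiv v_+$. Since $(V,U)(x_n)\to(v_+,u_+)$, the proof is complete.
\hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem~\ref{T2}.}
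Let $\mathsf V$ be the layer written as a function of its own mass coordinate.
Put
\[
b(t,x)=\mathsf V\Big(\int_0^x\rho(t,x')\dd x'\Big),\qquad a=1,\qquad W=u-b .
\]
The basic energy estimate \cite[Lemma 3.1]{FLWZ} holds for every increasing layer
and every solution, with no smallness assumption. In our notation it gives
\[
\int\rho\,\eta(v,u|b,b)\dd x+\int_0^t\|W_x\|^2\dd\tau\le C .
\]
Lemma~\ref{density} yields $C^{-1}\le v\le C$, and hence $|b-v_+|\le C/(1+x)$.
Global existence, \eqref{bounds} and Case 2 follow as above.

In Case 1, \eqref{Wzero} shows again that the translates of $b$ converge to
$u^*$, so $u^*\ge v_->0$. Here $Db=vb_x$, and therefore $D(v-b)=vW_x$. In the
limit, $v^*-u^*$ is constant along particle paths and vanishes at $x=0$. So
$v^*=u^*$, and the continuity equation shows that the limit is stationary. As
before, it equals $(V,U)$. \hfill$\Box$

\section{Stability of Patterns with a Rarefaction Wave}

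We keep the normalization $\mu=m=1$, so that $u_m=v_m$.

In case (a) of Theorem~\ref{T3}, define $Z$, $k$, $X$, $b$ and $a$ as in
Section~3.1, with $v_m$ in place of $v_+$. Take $x_0=v_--v_m$ in
Lemma~\ref{smooth}. By \eqref{k}, $k<v_m+c(v_m)=\lambda_2(v_m,u_m)$. So
Lemma~\ref{levels} gives
\[
X(t,v_m)\le x_0+kt/2\le x_0+\lambda_2(v_m,u_m)t .
\]
Thus the levels never reach the region where $(\tilde v,\tilde u)$ varies.

In case (b), take $b\equiv v_m$, $a\equiv1$, $X\equiv0$ and $x_0=0$. Here
$\lambda_i(v_-,u_-)>0$, so $(\tilde v,\tilde u)=(v_-,u_-)$ at $x=0$.

In both cases we put
\[
(\hat v,\hat u)=(b,b)+(\tilde v,\tilde u)-(v_m,u_m),\qquad
\eta=\eta(v,u|\hat v,\hat u),\qquad W=a(u-\hat u).
\]
The pair $(\hat v,\hat u)$ is Lipschitz. It equals $(b,b)$ for $x\le X(t,v_m)$
and $(\tilde v,\tilde u)$ for $x\ge X(t,v_m)$.

\begin{Lemma}\label{basicR}
With these definitions, Lemma~\ref{basic} holds with $v_m$ in place of $v_+$.
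\end{Lemma}

\begin{proof}
Define $\mathcal E$ by \eqref{E}, with $v_m$ in place of $v_+$. In case (b) it
reduces to $\int\rho\eta\dd x$. For $x<X(t,v_m)$ we have \eqref{loc}. For
$x>X(t,v_m)$ the weight $a$ is constant and $Z(b)=0$. There the Euler equations
give
\[
D\tilde v=\tilde v\tilde u_x+(u-\tilde u)\tilde v_x,\qquad
D\tilde u=-\tilde v\,p(\tilde v)_x+(u-\tilde u)\tilde u_x,
\]
and hence
\begin{multline*}
(\rho a\eta)_t+\big[\rho ua\eta+W(p(v)-p(\tilde v)-u_x)\big]_x\\
=-\frac{W_x^2}{a}-W_x\tilde u_x
-a\rho\tilde u_x\big[(u-\tilde u)^2+(\gamma-1)\Phi(v,\tilde v)\big].
\end{multline*}
The densities and the fluxes are continuous across $x=X(t,v_m)$. Since
$\tilde u_x\ge0$ and $B\ge0$, the proof of Lemma~\ref{identity} now gives
\begin{equation}\label{dER}
\mathcal E'+\int\frac{W_x^2}{a}\dd x\le\int W\tilde u_{xx}\dd x
\le\frac{C}{1+t}\|W\|_{L^\infty}.
\end{equation}

Let $E=\int\rho\eta\dd x$. On the set where $v\ge2\sup\hat v$ we have
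$\rho\Phi(v,\hat v)\ge C^{-1}$, so this set has measure at most $CE$. Outside it,
$W^2\le C\rho\eta$. Therefore $\|W\|^2\le CE(1+\|W\|_{L^\infty}^2)$. Together
with $\|W\|_{L^\infty}^2\le2\|W\|\,\|W_x\|$, this gives
\[
\|W\|_{L^\infty}\le C\big(E^{1/4}\|W_x\|^{1/2}+E^{1/2}\|W_x\|\big).
\]
By Young's inequality, \eqref{dER} becomes
\[
\mathcal E'+\frac12\int\frac{W_x^2}{a}\dd x\le C(1+t)^{-4/3}(1+E).
\]
The lower bound \eqref{coercive} still holds, so $E\le\mathcal E+C$. The lemma
follows from Gronwall's inequality.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{T3}.}
Lemmas~\ref{basicR} and~\ref{density} give $C^{-1}\le v\le C$. Let
\[
(\bar v,\bar u)=(V,U)+(\tilde v,\tilde u)-(v_m,u_m).
\]
This pair differs from $(\hat v,\hat u)$ by $O((1+x)^{-1})$, so
$\|(v-\bar v,u-\bar u)\|\le C$. By Lemma~\ref{smooth} it satisfies the other
hypotheses of Lemma~\ref{H1}. Hence \eqref{H1est} holds, and by
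Lemma~\ref{local} the solution is global.

In view of Lemma~\ref{smooth}, it remains to show that $(v-\bar v,u-\bar u)\to0$
uniformly. We follow the two cases in the proof of Theorem~\ref{T1}.

On every bounded interval, $(\tilde v,\tilde u)=(v_m,u_m)$ for large $t$. So
Case 1 applies with $v_m$ in place of $v_+$, and the limit is $(V,U)$.

In Case 2, the first derivatives of $(\tilde v,\tilde u)$ tend to zero uniformly.
Along a subsequence, the translates of $(\bar v,\bar u)$ and of $(\hat v,\hat u)$
therefore converge locally uniformly to one and the same constant state
$(v^\circ,u^\circ)$. The limit $(v^*,u^*)$ of the translates of the solution
satisfies $(v^*-v^\circ,u^*-u^\circ)(t)\in L^2(\R)$, and $u^*_x=0$ by
Lemma~\ref{basicR}. As before, $u^*\equiv u^\circ$ and then
$v^*\equiv v^\circ$. \hfill$\Box$

\end{document}
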